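\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\chal}{\check\alpha}
\newcommand{\cla}{\check\lambda}
\newcommand{\cmu}{\check\mu}
\newcommand{\cnu}{\check\nu}
\newcommand{\crho}{\check\rho}
\newcommand{\y}{{\mathbf y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Wronskians, flag manifolds and the Bethe Ansatz equations}
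\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}

Let $\g$ be a simple complex Lie algebra with simple roots $\al_i$ and
coroots $\chal_i$, $i\in I$. Fix distinct points $z_1,\ldots,z_N\in\C$
and dominant integral coweights $\cla_1,\ldots,\cla_N$. These data
define a Gaudin model for the Langlands dual algebra ${}^L\g$. Its
{\em Bethe Ansatz equations} are
\begin{equation}\label{bethe}
\sum_{k=1}^N\frac{\langle\al_{i_j},\cla_k\rangle}{t_j-z_k}
-\sum_{s\ne j}\frac{\langle\al_{i_j},\chal_{i_s}\rangle}{t_j-t_s}=0,
\qquad j=1,\ldots,m.
\end{equation}
A {\em solution} is a finite, possibly empty, set of distinct points
$t_j\in\C\setminus\{z_1,\ldots,z_N\}$ with colors $i_j\in I$ which
satisfies \eqref{bethe}.

The Miura transformation assigns to each solution an {\em oper}, that
is, a gauge class of differential operators on $\pone$ of a special
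form. We call an oper {\em admissible} if each of its finite poles can
be gauged away and its singularity at $\infty$ is regular (see Section
\ref{opers}). The main result of Frenkel \cite[Theorem 2 and Corollary
3.3]{F} describes the solutions with a given oper in terms of the flag
manifold. Our purpose is to give a short proof of it. (Theorem 1 of
\cite{F}, on the spectra of the Gaudin hamiltonians, is a separate
result, which we neither use nor discuss.)

Let $G$ be the simply connected group of $\g$, with opposite Borel
subgroups $B_\pm$ and Weyl group $W$. The flag manifold $X=G/B_-$ is
the union of the Schubert cells $X_w=B_-wB_-/B_-$. We write
$w\cdot\cmu=w(\cmu+\crho)-\crho$, where $\langle\al_i,\crho\rangle=1$
for all $i$.

\begin{mainthm}\label{one}
The oper of any solution of \eqref{bethe} is admissible. For every
admissible oper $\tau$ there are a dominant integral coweight $\cmu$
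and a bijection between the solutions with oper $\tau$ and a subset
$U_\tau\subset X$, with the following properties.
\begin{enumerate}
\item[(a)] A solution corresponds to a point of $X_w$ if and only if
$$\sum_{k=1}^N\cla_k-\sum_{j=1}^m\chal_{i_j}=w^{-1}\cdot\cmu.$$
\item[(b)] The set $U_\tau\cap X_w$ is open in $X_w$ for every $w$. It
is dense in $X_w$ for all $w$ greater than or equal to some $w_\tau$
in the Bruhat order.
\end{enumerate}
\end{mainthm}

In the notation of \cite{F} we have $\cmu=-w_0(\cla_\infty)$, where
$w_0$ is the longest element of $W$. Property (b) says that $U_\tau$
is open and dense in the cell-by-cell sense of \cite[Sect.~5.2]{F},
and it implies that $U_\tau$ contains a Zariski open dense subset of
$X$. This is how the word ``open'' has to be read. Contrary to
\cite[Sect.~3.2]{F}, the set $U_\tau$ itself need not be Zariski open
in $X$; see Remark \ref{notopen}.

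The same proof gives the infinite-dimensional version, \cite[Theorem
5.7]{F}.

\begin{mainthm}\label{two}
Theorem \ref{one} holds for every Kac--Moody algebra, symmetrizable or
not, with $X$ the ind-flag variety and with the conventions of Section
\ref{km}.
\end{mainthm}

\subsection{}

The bijection is given by one formula. Let $\Phi(t)$ be a fundamental
solution of the oper. To a flag $gB_-$ we attach the principal minors
$y_i$, $i\in I$, of $\Phi(t)g$. They are polynomials, and the roots of
$y_i$ are the points of color $i$. When the flag moves along a line of
type $i$ in $X$, only $y_i$ changes, and it runs through a pencil of
polynomials whose Wronskian is known. We prove this for {\em all}
flags at once, before knowing even that the minors are non-zero. The
non-vanishing of the minors, their degrees, the injectivity of the map
and the density of $U_\tau$ then all follow from elementary properties
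of a pencil.

\subsection{}

Two proofs for an arbitrary simple Lie algebra are known to us. The
one in \cite{F} rests on a local theory of Miura opers: residues of
opers, generic transversality of two Borel reductions, and the
computation of a residue from their relative position \cite[Lemma 2.6
and Proposition 2.9]{F}. (The transversality has a shorter proof in
\cite{BSZ}.) A further argument is given there for Kac--Moody
algebras. The proof of Mukhin and Varchenko \cite{MV2} starts from one
solution and uses the theory of populations of \cite{MV1}, where
degenerate tuples of polynomials are reached as limits of generic
ones. It then identifies the population with $X$ by means of Riccati
equations and a monodromy argument. We need neither the local theory
nor the theory of populations, and we do not assume that $\tau$ comes
from a solution.

Most of our ingredients have appeared before. The Wronskian relations
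and their effect on degrees are due to Scherbak and Varchenko
\cite{SV} and to Mukhin and Varchenko \cite{MV1}. Degrees are matched
with Schubert cells through simple reflections in \cite{MV2} and
\cite[Sect.~5.3]{F}. Lemma \ref{adm} goes back to \cite{FFR}, and we
prove it with the gauge transformation used in \cite{F}. Lemma
\ref{wr} is a form of an identity of Fomin and Zelevinsky
\cite[Theorem 1.17]{FZ} (see \cite{W} for symmetrizable Kac--Moody
groups). Its link with Bethe equations was found by Koroteev and
Zeitlin \cite{KZ} and, in the differential case, by Zeitlin \cite{Z},
where the minors are assumed to be non-zero polynomials. The fact that
a general member of a pencil brings no new multiple roots is used in
\cite{MV1} and \cite{GM}. Our contribution is to take the identity for
all flags as the starting point and to derive the whole theorem from
it. We prove everything that we use, except for standard facts on
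linear differential equations and on the structure of $\g$, $G$ and
$X$.

\subsection{Plan of the paper.}

In Section \ref{first} we attach polynomials to flags and study them
along lines. In Section \ref{second} we prove Theorem \ref{one} and
then compare it with the statements of \cite{F}. Section \ref{km}
treats Kac--Moody algebras.

\section{Opers and Wronskians}\label{first}

\subsection{Opers}\label{opers}

Let $e_i,f_i,\chal_i$ be Chevalley generators of
$\g=\n_-\oplus\h\oplus\n_+$, and let $N_\pm$ be the unipotent radicals
of $B_\pm$. Put $K=\C(t)$ and
$$
a_{ij}=\langle\al_i,\chal_j\rangle,\qquad \cla=\sum_k\cla_k,\qquad
T_i=\prod_k(t-z_k)^{\langle\al_i,\cla_k\rangle}.
$$
An {\em oper} is a class of operators
\begin{equation}\label{oper}
\nabla=\pa_t+\sum_iT_if_i+{\mathbf v}(t),\qquad
{\mathbf v}\in(\h\oplus\n_+)\otimes K,
\end{equation}
under conjugation by $N_+(K)$. It is {\em admissible} if
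\begin{enumerate}
\item[(A1)] for each $x\in\C$ it has a representative with no pole at
$x$;
\item[(A2)] it has a representative such that
$t^{\cla+\crho}\,\nabla\,t^{-\cla-\crho}=\pa_t+O(t^{-1})$ as
$t\to\infty$.
\end{enumerate}
We call \eqref{oper} a {\em Miura operator} if ${\mathbf v}$ takes
values in $\h$.

\subsection{The Miura transformation}

By a {\em tuple} we mean a collection $\y=(y_i)_{i\in I}$ of non-zero
polynomials, each taken up to a scalar. Set
$$
\nabla_\y=\pa_t+\sum_iT_if_i+\sum_i\frac{y_i'}{y_i}\,\chal_i,\qquad
Q_i=T_i\prod_jy_j^{-a_{ij}}.
$$
The Miura operator $\nabla_\y$ determines $\y$. Its class is the {\em
oper of} $\y$.

A tuple is {\em non-degenerate} if $\prod_k(t-z_k)\prod_iy_i$ has no
multiple roots. We identify colored sets $\{t_j\}$ with non-degenerate
tuples by putting $y_i=\prod_{i_j=i}(t-t_j)$. For such a tuple $Q_i$
has a double pole at each root $x$ of $y_i$, and the equation
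\eqref{bethe} attached to $x$ reads
\begin{equation}\label{res}
\bigl(\log((t-x)^2Q_i)\bigr)'\big|_{t=x}=0,\qquad\text{or
equivalently}\qquad\operatorname{Res}_{t=x}Q_i\,dt=0.
\end{equation}

\begin{lem}\label{adm}
The oper of a solution $\y$ of \eqref{bethe} is admissible.
\end{lem}

\begin{proof}
The operator $\nabla_\y$ satisfies (A2), and its finite poles are the
roots of the $y_i$. Let $x$ be a root of $y_i$ and
$n=\exp\bigl(-e_i/((t-x)T_i)\bigr)$. The $\mathfrak{sl}_2$ relations
give
$$
n\nabla_\y n^{-1}=\nabla_\y-\frac{\chal_i}{t-x}
-\frac{\bigl(\log((t-x)^2Q_i)\bigr)'}{(t-x)T_i}\,e_i .
$$
By \eqref{res}, this has no pole at $x$.
\end{proof}

\subsection{The polynomials attached to a flag}

From now on $\tau$ is an admissible oper and $\nabla\in\tau$ satisfies
(A2). Let $V_i$ be the irreducible module of lowest weight
$-\omega_i$, where $\omega_i$ is the $i$th fundamental weight. Let
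$v_i$ be a lowest weight vector, and let $\xi_i\in V_i^*$ be equal to
$1$ on $v_i$ and to $0$ on the other weight spaces. The functional
$\xi_i$ is $N_+$--invariant.

\begin{lem}\label{pol}
The equation $\nabla\Phi=0$ has a rational $G$--valued solution. For
all $g\in G$ the functions
$$
y_i(g)=\xi_i(\Phi(t)\,g\,v_i),\qquad
\wt y_i(g)=\xi_i(\Phi(t)\,g\,e_iv_i)
$$
are polynomials in $t$. For each $x\in\C$ there is $g\in G$ such that
none of the $y_i(g)$ vanishes at $x$.
\end{lem}

\begin{proof}
Given $x$, choose $n\in N_+(K)$ such that $n\nabla n^{-1}$ has no pole
at $x$. For any local solution $\Phi$ near $x$, the function $n\Phi$
extends holomorphically to $x$, with values in $G$. So $\Phi$
continues to a single-valued meromorphic function on $\C$. By (A2) it
has polynomial growth at $\infty$, hence it is rational. The
functional $\xi_i\Phi=\xi_in\Phi$ has no pole at $x$, and $x$ was
arbitrary. For the last statement take $g=(n\Phi)(x)^{-1}$.
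\end{proof}

Write $\Wr(f,h)=f'h-fh'$.

\begin{lem}\label{wr}
For all $g\in G$ and $i\in I$ we have
\begin{equation}\label{W}
\Wr\bigl(y_i(g),\wt y_i(g)\bigr)=T_i\prod_{j\ne i}y_j(g)^{-a_{ij}}.
\end{equation}
\end{lem}

\begin{proof}
We have $\xi_i\n_+=0$, and $\xi_if_j=0$ for $j\ne i$. So every
$V_i$--valued solution of $\nabla\psi=0$ satisfies
$\xi_i(\psi)'=-T_i\,\xi_i(f_i\psi)+c(t)\,\xi_i(\psi)$, where $c(t)$
does not depend on $\psi$. The two sides of \eqref{W} are therefore
$T_i\,\eta_1(\Phi g\,m_1)$ and $T_i\,\eta_2(\Phi g\,m_2)$, where
$$
m_1=v_i\wedge e_iv_i,\quad \eta_1=\xi_i\wedge\xi_if_i,\qquad
m_2=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ij})},\quad
\eta_2=\bigotimes_{j\ne i}\xi_j^{\otimes(-a_{ij})}.
$$
Both $m_1$ and $m_2$ are killed by $\n_-$ and have weight
$\al_i-2\omega_i=\sum_{j\ne i}a_{ij}\omega_j$. Also
$\eta_1(m_1)=\eta_2(m_2)=1$. Consider the vector $m=(m_1,m_2)$ in the
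direct sum of the two ambient modules. The functional $\eta_1-\eta_2$
vanishes on $m$ and on the image of $\n_+$. Hence it vanishes on the
submodule $U(\g)m=U(\n_+)m$, which contains $Gm$.
\end{proof}

\subsection{Lines in the flag manifold}\label{lines}

Let $G_i\subset G$ be the subgroup $SL_2$ with generators $e_i,f_i$.
The {\em $i$--line} through $gB_-$ is $gG_iB_-/B_-\simeq\pone$. We use
the following standard consequence of the Bruhat decomposition.
\begin{enumerate}
\item[(B)] If $ws_i>w$, then each $i$--line meeting $X_w\cup X_{ws_i}$
has one point in $X_w$ and all its other points in $X_{ws_i}$. The
resulting projection identifies $X_{ws_i}$ with
$X_w\times{\mathbb A}^1$.
\end{enumerate}
In particular, any two points of $X$ are joined by a chain of lines.

Up to non-zero scalars, the polynomials $y_i(g)$ depend only on
$p=gB_-$. We denote them by $y_i(p)$ and put $\y(p)=(y_i(p))_{i\in
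I}$. Let $R_i(p)$ be the right hand side of \eqref{W}.

\begin{cor}\label{pencil}
All the polynomials $y_i(p)$ are non-zero. On the $i$--line through
$p$ the $y_j$ with $j\ne i$ do not change, while $y_i$ maps this line
bijectively onto the projectivization of the two-dimensional space
$$
L_i(p)=\{f\in\C[t]\mid \Wr(y_i(p),f)\in\C R_i(p)\}.
$$
\end{cor}

\begin{proof}
The group $G_i$ fixes $v_j$ for $j\ne i$, and $v_i,e_iv_i$ span its
standard representation. So along the $i$--line through $p=gB_-$ only
$y_i$ changes, and it equals $a\,y_i(g)+b\,\wt y_i(g)$, where $(a:b)$
is the coordinate on the line.

Suppose that all $y_j(p)$ are non-zero. By \eqref{W}, $y_i(g)$ and
$\wt y_i(g)$ are then linearly independent. Thus non-vanishing spreads
from $p$ to every line through $p$. It holds at some point by Lemma
\ref{pol}, so it holds everywhere. Finally, $y_i(g)$ and $\wt y_i(g)$
span $L_i(p)$, because the kernel of $\Wr(y_i(g),\,\cdot\,)$ is $\C
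y_i(g)$.
\end{proof}

For a polynomial $f\ne0$ let $d_\infty(f)$ be its degree, and for
$x\in\C$ let $d_x(f)$ be its order of vanishing at $x$. Put
$\cnu_\infty=\cla$, $\cnu_{z_k}=\cla_k$, and $\cnu_x=0$ for all other
$x$, so that $d_x(T_i)=\langle\al_i,\cnu_x\rangle$. Define
$$
\cmu_x(p)=\cnu_x-\sum_id_x(y_i(p))\,\chal_i .
$$
Only $x=\infty$ is needed for Theorem \ref{one}.

\begin{lem}\label{refl}
Let $x\in\pone$. Each $i$--line has a unique point $p$, which we call
exceptional, such that
$$\cmu_x(q)=s_i\cdot\cmu_x(p)\ne\cmu_x(p)$$
for all its other points $q$. For $x=\infty$ it is the point at which
$\deg y_i$ is smallest, and it is the only point of the line at which
$\langle\al_i,\cmu_\infty+\crho\rangle>0$.
\end{lem}

\begin{proof}
In a two-dimensional space of polynomials, $d_x$ takes one value on
the multiples of a certain element $f$ and a different value on all
other elements $h$. For $x=\infty$ the first value is the smaller one.
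Let $f=y_i(p)$ and $h=y_i(q)$. Since $d_x(f)\ne d_x(h)$, we have
$$
d_x(f)+d_x(h)-1=d_x(\Wr(f,h))=d_x(R_i(p))
=\langle\al_i,\cmu_x(p)\rangle+2d_x(f).
$$
Thus $d_x(h)-d_x(f)=\langle\al_i,\cmu_x(p)+\crho\rangle$, and all the
statements follow.
\end{proof}

\section{Bethe Ansatz equations and the flag manifold}\label{second}

\subsection{Schubert cells}

Choose $p_0=g_0B_-$ for which $\sum_i\deg y_i(p_0)$ is minimal.
Replacing $\Phi$ by $\Phi g_0$, we may assume that $X_1=\{p_0\}$. Set
$\cmu=\cmu_\infty(p_0)$.

\begin{prop}\label{cells}
The coweight $\cmu$ is dominant integral, and $p\in X_w$ if and only
if $\cmu_\infty(p)=w^{-1}\cdot\cmu$. The map $p\mapsto\y(p)$ is
injective.
\end{prop}

\begin{proof}
We apply Lemma \ref{refl} with $x=\infty$. By minimality, $p_0$ is the
exceptional point of every line through it. So the integers
$\langle\al_i,\cmu+\crho\rangle$ are positive, and $\cmu$ is dominant.
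In particular, the coweights $w^{-1}\cdot\cmu$ are pairwise distinct.
It is therefore enough to show that on each $X_w$ we have
$\cmu_\infty=w^{-1}\cdot\cmu$ and the map $\y$ is injective.

This is clear for $w=1$. Assume it for $w$, and let $q\in X_{ws_i}$
with $ws_i>w$. By (B), the $i$--line through $q$ contains a point
$p\in X_w$. We have
$$
\langle\al_i,\cmu_\infty(p)+\crho\rangle
=\langle w(\al_i),\cmu+\crho\rangle>0,
$$
so $p$ is exceptional and $\cmu_\infty(q)=s_iw^{-1}\cdot\cmu$. Next,
$\y(q)$ determines the space $L_i(q)$, hence its element $y_i(p)$ of
smallest degree, and hence $\y(p)$. By induction it determines $p$. It
then determines $q$, since $\y$ is injective on the $i$--line through
$p$.
\end{proof}

\subsection{Miura operators}

\begin{prop}\label{miura}
The Miura operators in $\tau$ are exactly the operators
$\nabla_{\y(p)}$, $p\in X$.
\end{prop}

\begin{proof}
Consider the following condition on $n\in N_+(K)$ and $g\in G$:
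\begin{equation}\label{tri}
n\Phi g\,v_i\in Kv_i\qquad\text{for all }i\in I.
\end{equation}
If it holds, then applying $\xi_i$ gives $n\Phi g\,v_i=y_i(g)v_i$. So
$n\nabla n^{-1}$ kills all the vectors $y_i(g)v_i$. It follows that
its $\h$--part is $\sum_i(\log y_i(g))'\chal_i$, and that its
$\n_+$--part kills all the $v_i$ and is therefore zero. Thus
\eqref{tri} implies $n\nabla n^{-1}=\nabla_{\y(gB_-)}$.

Let $g$ be given. By the Bruhat decomposition over $K$, we have $n\Phi
g\in wB_-(K)$ for some $n\in N_+(K)$ and $w\in W$. As all $y_i(g)$ are
non-zero, $w$ fixes all $\omega_i$. So $w=1$ and \eqref{tri} holds.

Conversely, let $n\nabla n^{-1}$ be a Miura operator. Put
$g=(n\Phi)(x)^{-1}$ for a general point $x\in\C$. The solution $n\Phi
g\,v_i$ equals $v_i$ at $x$. It stays in the line $\C v_i$, because a
Miura operator preserves this line. Again \eqref{tri} holds.
\end{proof}

\subsection{Bethe Ansatz equations}

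Let $U_\tau$ be the set of $p\in X$ for which $\y(p)$ is
non-degenerate.

\begin{prop}\label{dense}
The map $p\mapsto\y(p)$ is a bijection from $U_\tau$ to the set of
solutions of \eqref{bethe} with oper $\tau$. The set $U_\tau$ has
property {\rm(b)} of Theorem \ref{one}.
\end{prop}

\begin{proof}
By Propositions \ref{cells} and \ref{miura}, $\y$ is a bijection from
$U_\tau$ to the set of non-degenerate tuples with oper $\tau$. Each of
these is a solution: \eqref{W} says that $Q_i=-(\wt y_i/y_i)'$, so
$Q_i$ has no residues and \eqref{res} holds.

Put $Y(p)=\prod_iy_i(p)$. On $X_w$ the polynomial $Y(p)\prod_k(t-z_k)$
has constant degree, by Proposition \ref{cells}. The set $U_\tau\cap
X_w$ is defined by the non-vanishing of its discriminant, so it is
open.

To prove density, let $S$ consist of the points $z_k$ and the roots of
$Y(p_0)$. Let $E$ be the set of $p\in X$ for which $Y(p)$ has no
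multiple roots outside $S$. We claim that if $p=gB_-\in E$, then all
but finitely many points of the $i$--line through $p$ lie in $E$.
Indeed, write $y_i(g)=Df$ and $\wt y_i(g)=Dh$ with $f,h$ coprime. At
the other points of the line, $Y$ equals $(h+cf)\cdot Y(p)/f$ with
$c\in\C$. For all but finitely many $c$, the polynomial $h+cf$ has no
common root with $Y(p)\Wr(f,h)$. Its roots are then simple, since
$\Wr(f,h+cf)=\Wr(f,h)$. This proves the claim. As $p_0\in E$,
induction using (B) shows that $E\cap X_w$ is dense in $X_w$ for every
$w$.

For $x\in S$ let $O_x\subset X$ be the open set on which $Y(p)$ does
not vanish at $x$. By Lemma \ref{pol} it meets some cell $X_{w_x}$.
Choose $w_\tau$ with $w_\tau\ge w_x$ for all $x$ in the finite set
$S$. If $w\ge w_\tau$, then the closure of $X_w$ contains each
$X_{w_x}$, so each $O_x$ meets $X_w$. Since $X_w$ is irreducible, the
set $E\cap\bigcap_{x\in S}O_x$ meets it in a dense subset. This set is
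contained in $U_\tau$.
\end{proof}

Theorem \ref{one} follows from Lemma \ref{adm} and Propositions
\ref{cells} and \ref{dense}.

\subsection{Comparison with earlier formulations}\label{compare}

The proof is now complete. Here we check that our objects agree with
those of \cite{F}, and we recover the additional information given
there.

\subsubsection*{Opers}
Conjugation by $\prod_k(t-z_k)^{\cla_k}$ replaces each $T_i$ in
\eqref{oper} by $1$. For a solution $\y$ it turns $\nabla_\y$ into
$$
\pa_t+\sum_if_i-\sum_k\frac{\cla_k}{t-z_k}
+\sum_j\frac{\chal_{i_j}}{t-t_j},
$$
which is the operator used in \cite{F}. The conditions at finite
points which define the set
$\Op_G(\pone)_{(z_k),\infty;(\cla_k),\cla_\infty}$ in \cite{F} are
(A1), and the condition at $\infty$ implies (A2), except that formal
gauge transformations are allowed there. This makes no difference: a
formal gauge transformation becomes rational when its coordinates are
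truncated, and truncation at a high order does not affect these
conditions. The notions of equivalence also agree, since a gauge
transformation between two operators regular at $x$ is a ratio of
their solutions and so is regular at $x$. Hence Theorem \ref{one}
covers all the opers of \cite[Corollary 3.3]{F}.

\subsubsection*{The point at infinity}
Put $\cla_\infty=-w_0(\cmu)$ and let $q\in X_{w_0}$, so that
$\cmu_\infty(q)=-\cla_\infty-2\crho$. After conjugation by
$t^{\cla-\cmu_\infty(q)}$ and the change of coordinate $s=1/t$, the
connection $\nabla_{\y(q)}$ becomes
$$
\pa_s-\sum_is^{\langle\al_i,\cla_\infty\rangle}(1+O(s))f_i
+{\mathbf u}(s),\qquad{\mathbf u}\in\h[[s]].
$$
Thus $\cla_\infty$ is the coweight of $\tau$ at $\infty$ in the sense
of \cite{F}. In this gauge the oper reduction is $B_+$ and the
horizontal reduction $\Phi(t)q$ is $B_-$. So the oper flag at $\infty$
is opposite to every $q\in X_{w_0}$. It must then be $p_0$, because a
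flag $bwB_-$ with $b\in B_-$ and $w\ne1$ is not opposite to $bw_0B_-$.
Our cells are therefore those of \cite{F}. Conjugation by $w_0$ takes
the cell on which $\cmu_\infty=\sigma\cdot\cmu$ to
$B_+w_0\sigma^{-1}w_0B_+/B_+$. The label $w_0\sigma w_0$ in
\cite[Corollary 3.3]{F} is the same relative position, with the two
flags taken in the other order.

\subsubsection*{Finite points}
Let $n\nabla n^{-1}$ be regular at $x\in\C$. Say that $p=gB_-$ has
{\em position} $w$ at $x$ if $(n\Phi)(x)g\in B_+wB_-$. Then
\begin{equation}\label{pos}
\cmu_x(p)=w^{-1}\cdot\cnu_x .
\end{equation}
Indeed, for $w=1$ no $y_i(p)$ vanishes at $x$. If $p$ has position
$ws_i>w$, then all other points of its $i$--line have position $w$. By
induction $\cmu_x=w^{-1}\cdot\cnu_x$ at all of them. So $p$ is the
exceptional point, and Lemma \ref{refl} gives the formula for $p$.

In the gauge of \cite{F}, the residue of $\nabla_{\y(p)}$ at $x$ is
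$-\cmu_x(p)$. Thus \eqref{pos} and Propositions \ref{cells} and
\ref{miura} give \cite[Theorem 3.1]{F}. Formula \eqref{pos} also shows
that $p\in U_\tau$ if and only if the position of $p$ is $1$ at each
$z_k$ and has length at most one at the other points of $\C$. So
$U_\tau$ is the set $(G/B)_\tau$ of \cite{F}, and we obtain
\cite[Theorem 3.2]{F}.

\subsubsection*{Populations}
By Corollary \ref{pencil}, moving along an $i$--line is the $i$th
reproduction procedure of \cite{MV1}. Hence $\y$ maps $X$ bijectively
onto the population of any solution with oper $\tau$, and the tuples
of given degrees correspond to a Schubert cell.

\begin{remark}\label{notopen}
Let $\g=\mathfrak{sl}_3$, let all $\cla_k$ be zero, and let $\tau$ be
the oper of the empty solution $(1,1)$. Moving along a $1$--line and
then a $2$--line, we reach the tuples $(t-c,1)$ and $(t-c,(t-c)^2)$
for any $c\in\C$. The last tuple is degenerate, but up to scalars it
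tends to $(1,1)$ as $c\to\infty$. Since $X$ is compact and $\y$ is
continuous, the corresponding flags accumulate at a point of $U_\tau$.
So $U_\tau$ is not open in $X$.
\end{remark}

\section{Bethe Ansatz equations for Kac--Moody algebras}\label{km}

\subsection{Opers and the ind-flag variety}

Let $\g(A)$ be the Kac--Moody algebra of any generalized Cartan matrix
\cite{Ka}. The coweights $\cla_k$ and $\crho$ now lie in its Cartan
subalgebra. We denote by $\g$ the derived algebra, so that the
$\chal_i$ still form a basis of $\h$. Let $G$ be the Kac--Moody group
generated by the subgroups $G_i$ and the pro-unipotent group $N_-$. We
identify elements of $G$ which act in the same way on all the $V_i$.
These generators, and hence $G$, preserve every $\g$--submodule of a
direct sum of tensor products of the $V_i$. The group $N_+(K)$ is
generated by the positive real root subgroups over $K$.

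We use the following standard facts (see \cite[Chs.~VI and VII]{Ku},
and \cite{Ma} for groups over fields).
\begin{itemize}
\item The groups $B_-$ and $G_iB_-$ are proalgebraic, and they act
locally finitely on each $V_j$.
\item The cells $X_w$ of the ind-variety $X=G/B_-$ satisfy (B). The
closure of $X_w$ is the projective variety $\bigcup_{w'\le w}X_{w'}$.
The map $gB_-\mapsto(\C gv_i)_{i\in I}$ is an injective morphism.
\item (Birkhoff decomposition.) For $F=\C$ or $K$, every $F$--point of
$X$ has the form $nwB_-$ with $n\in N_+(F)$ and a unique $w\in W$.
\end{itemize}

A $G$--valued {\em solution} of $\nabla$ is a function $\Phi(t)\in G$
such that for each $a\in V_i$ the function $\Phi(t)a$ takes values in
a finite-dimensional subspace, is holomorphic, and is killed by
$\nabla$. Such solutions need not exist. We therefore require in (A1)
that the representative have a solution near $x$. This is automatic if
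its coefficients lie in the Lie algebra of $B_-$ or of $G_iB_-$, as
they do in Lemma \ref{adm}. For the same reason it holds for all the
opers of \cite[Sect.~5.3]{F}, which come with a horizontal
$B_-$--reduction over the affine line.

\subsection{Proof of Theorem \ref{two}}

The proofs of Theorem \ref{one} and of \eqref{pos} apply as written,
once three points are checked.

The first is Lemma \ref{pol}. Project onto a finite sum of weight
spaces containing the values of $\Phi(t)a$. Then $\Phi(t)a$ is seen to
solve a finite linear system, so the usual uniqueness theorem and
growth estimate apply to it. In particular, two local solutions differ
by a constant right factor in $G$. The local solutions provided by
(A1) therefore glue over $\C$. The result $\Phi$ is rational, in the
sense that $\Phi a\in V_i\otimes K$ for all $a\in V_i$.

The second is the decomposition of $\Phi g$ in Proposition
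\ref{miura}. For uncountably many $t$ the flags $\Phi(t)gB_-$ lie in
one Schubert variety. So the rational curve $(\C\,\Phi(t)gv_i)_{i\in
I}$ lies in the image of this variety, and it lifts to a $K$--point of
$X$, because an injective morphism of curves over $\C$ is birational
onto its image. The Birkhoff decomposition now gives the required $n$
and $w$.

The third is the fact, used in the same proposition, that an element
of $\n_+$ which kills all the $v_i$ is zero. Otherwise there is a
non-zero root vector $e$ of minimal height with this property. Its
height exceeds one, since $e_iv_i\ne0$. Each $[f_j,e]$ lies in $\n_+$
and kills all the $v_i$, so it is zero. Hence $e=0$ by \cite[Lemma
1.5]{Ka}, a contradiction. \qed

\begin{remark}
In \cite{F} the coefficients of opers lie in $\g(A)/\cc$, where
$\cc\subset\h$ is the center. This leads to the same admissible opers.
Indeed, the component of such an oper in $\g(A)/\g$ is gauge
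invariant. It has no finite poles and vanishes at $\infty$, so it is
zero. Any lift to $\g$ satisfies (A1) and (A2) up to finitely many
central polar parts and a central polynomial. Subtracting these gives
an admissible lift.

This lift is unique. By Proposition \ref{miura}, two admissible lifts
contain operators $\nabla_\y$ and $\nabla_{\overline\y}$ which agree
modulo $\cc$. By \eqref{pos}, their coweights at any $x\in\C$ are
$w\cdot\cnu_x$ and $w'\cdot\cnu_x=w\cdot\cnu_x+c=w\cdot(\cnu_x+c)$ for
some $w,w'\in W$ and $c\in\cc$. The dominant coweights $\cnu_x$ and
$\cnu_x+c$ then lie in one orbit, so $c=0$. Therefore
$\y=\overline\y$.
\end{remark}

\begin{thebibliography}{MV2}

\bibitem[BSZ]{BSZ} T.~J.~Brinson, D.~S.~Sage and A.~M.~Zeitlin, {\em
Opers on the projective line, Wronskian relations, and the Bethe
Ansatz}, arXiv:2112.02711.

\bibitem[FFR]{FFR} B.~Feigin, E.~Frenkel and N.~Reshetikhin, {\em
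Gaudin model, Bethe Ansatz and critical level}, Comm. Math. Phys. {\bf
166} (1994), 27--62.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, {\em Double Bruhat cells
and total positivity}, J. Amer. Math. Soc. {\bf 12} (1999), 335--380.

\bibitem[F]{F} E.~Frenkel, {\em Opers on the projective line, flag
manifolds and Bethe Ansatz}, arXiv:math/0308269. References are to the
version of March 2005.

\bibitem[GM]{GM} A.~Grigorev and E.~Mukhin, {\em Monodromy free
Schr\"odinger operators and affine $\mathfrak{sl}_2$ master
functions}, arXiv:2605.30164.

\bibitem[Ka]{Ka} V.~G.~Kac, {\em Infinite-dimensional Lie algebras},
3rd ed., Cambridge University Press, 1990.

\bibitem[KZ]{KZ} P.~Koroteev and A.~M.~Zeitlin, {\em $q$-Opers,
$QQ$-systems, and Bethe Ansatz II: Generalized minors},
arXiv:2108.04184.

\bibitem[Ku]{Ku} S.~Kumar, {\em Kac--Moody groups, their flag
varieties and representation theory}, Birkh\"auser, 2002.

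\bibitem[Ma]{Ma} T.~Marquis, {\em An introduction to Kac--Moody groups
over fields}, European Mathematical Society, 2018.

\bibitem[MV1]{MV1} E.~Mukhin and A.~Varchenko, {\em Critical points of
master functions and flag varieties}, Commun. Contemp. Math. {\bf 6}
(2004), 111--163.

\bibitem[MV2]{MV2} E.~Mukhin and A.~Varchenko, {\em Miura opers and
critical points of master functions}, arXiv:math/0312406.

\bibitem[SV]{SV} I.~Scherbak and A.~Varchenko, {\em Critical points of
functions, $\mathfrak{sl}_2$ representations, and Fuchsian
differential equations with only univalued solutions}, Mosc. Math. J.
{\bf 3} (2003), 621--645.

\bibitem[W]{W} H.~Williams, {\em Cluster ensembles and Kac--Moody
groups}, arXiv:1210.2533.

\bibitem[Z]{Z} A.~M.~Zeitlin, {\em On Wronskians and $qq$-systems},
arXiv:2208.08018.

\end{thebibliography}

\end{document}
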